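\documentclass[nofootinbib,tightenlines]{revtex4-2}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,bm,hyperref}
\newtheorem{result}{Result}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Man}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Isotropy and the number of Killing vectors in 4D supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isometry of supergravity has to preserve the fields only up to a gauge transformation, which may include a local supersymmetry. We determine which spacetime symmetries are then compatible with fermions that cannot be gauged away. For N=1, off shell and to all orders in the fermions, an algebra of Killing vectors with orbits of constant dimension is locally compatible if and only if its isotropy consists of null rotations. A single rotation removes all fermions, and so does a bifurcate Killing horizon in the analytic case. Nontrivial fermions allow at most six Killing vectors. If compact internal symmetries may also compensate, the bound is seven for any N. An exact solution attains both numbers. A nontrivial isotropic Rarita-Schwinger field does exist for N=2, where it gives a consistent truncation to locally supersymmetric $k=0$ and $k=1$ FRW models.
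\end{abstract}

\maketitle

\section{Introduction}
Four-dimensional supergravity joins the tetrad and one or more Rarita-Schwinger fields in a multiplet of local supersymmetry \cite{wb,fvp}. Its applications to quantum cosmology start from classical configurations that are highly symmetric and yet contain fermions. FRW models of this kind have been built by making an ansatz for the Rarita-Schwinger field \cite{death}, or by supersymmetrizing the one-dimensional action directly \cite{obregon}. Neither route starts from a definition of symmetry.

Mart\'inez P\'erez and Ram\'irez Romero \cite{mr1} proposed such a definition: invariance of the N=1 multiplet up to a local Lorentz transformation. They found that the FRW symmetries then force $\psi_m=0$. They therefore replaced the spinor-vector equation by the Killing equation for $\psi_m\psi_n$, which has a spin-$\frac12$ solution, developed further in \cite{mr2}. Among the problems they left open are invariance up to a supergravity transformation, extended supersymmetry, and the effect of the symmetries on the field equations.

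The equations with a compensating supersymmetry are known. They are the lowest components of the Killing supervector equations \cite{bk,kuzenko}, and were studied with non-vanishing fermions by Bandos, Meessen and Ort\'in \cite{bandos}. Less is known about their solutions, since most applications assume a bosonic background. Eder and Sahlmann \cite{eder} showed that a chiral compensator allows a nonzero, although non-dynamical, isotropic gravitino, and noted that a full treatment needs both chiralities. For a Weyl spinor on Minkowski space, where there is no gauge freedom, Beckers, Harnad and Jasselette \cite{beckers} found that the invariance subgroup of the Poincar\'e group has dimension at most six. In supergravity, $\psi_m$ is a gauge field, the gauge algebra depends on the fields, and Killing spinors can mix with Killing vectors.

In this work we allow all these effects and ask which symmetries leave room for fermions that are not pure gauge. For N=1 we obtain a necessary and sufficient condition on the isotropy, together with the sharp bound of six Killing vectors. We then admit internal symmetries and extended supersymmetry, and find the sharp bound of seven and an isotropic N=2 multiplet. The obstructions hold to all orders in the fermions. They use the field equations only when these are needed to close the gauge algebra.

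The plan is the following. Section \ref{sec2} collects facts about the isotropy of spacetime. Section \ref{sec3} sets up the Killing equations (\ref{killing}) and their expansion in the Grassmann degree. Section \ref{sec4} contains the N=1 results, and Section \ref{sec5} their extension and the FRW multiplet (\ref{frw}). Conclusions are given in Section \ref{sec6}. Conventions and some computations are left to Appendix \ref{app}.

\section{Isotropy of spacetime}\label{sec2}
Spacetime is a connected Lorentzian four-manifold $\Man$ with a spin structure. For a pair $X=(\xi^m,L_b^{\ a})$, let $\Lie_X$ be the Lie derivative along $\xi$ plus the Lorentz rotation $L$,
\begin{align}
\Lie_X e_m^{\ a}=\xi^l\partial_l e_m^{\ a}+e_l^{\ a}\partial_m\xi^l+e_m^{\ b}L_b^{\ a}, &&
\Lie_X \psi_m^{\ \alpha}=\xi^l\partial_l \psi_m^{\ \alpha}+\psi_l^{\ \alpha}\partial_m\xi^l+\psi_m^{\ \beta}L_\beta^{\ \alpha}.
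\end{align}
The bracket is defined by $[\Lie_X,\Lie_Y]=\Lie_{[X,Y]}$. The equation $\Lie_Xe=0$ says that $\xi$ is a Killing vector and fixes $L$ in terms of it.

Let $\g$ be an algebra of Killing vectors, and $\h_p$ the isotropy subalgebra of those vanishing at $p$. The orbit through $p$ has dimension $\dim\g-\dim\h_p$. For $Y\in\h_p$ and any tensor-spinor field $s$,
\begin{align}\label{iso}
(\Lie_Ys)(p)=A_Y\,s(p),
\end{align}
where $A_Y\in\mathfrak{sl}(2,\mathbb C)$ acts in the representation of $s$. A Killing vector is determined by $\xi(p)$ and $\nabla\xi(p)$, so $Y\mapsto A_Y$ is an injective homomorphism. Let $\pm\lambda$ be the eigenvalues of $A_Y$ on Weyl spinors. We call $Y$ a null rotation if $\lambda=0$, including $Y=0$. Otherwise $A_Y$ is diagonalizable, and it is a rotation for imaginary $\lambda$ and a boost for real $\lambda$.

In any representation the eigenvalues of $A_Y$ have the form $j\lambda+j'\bar\lambda$ with integers $j,j'$. We call such a weight even or odd according to the parity of $j+j'$. Tensors have even weights. So does $\ad Y$ on $\g$, because $(\xi(p),\nabla\xi(p))$ are tensors. Spinorial fields, meaning those with an odd number of spinor indices, have odd weights. For these $|j|\ne|j'|$, hence
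\begin{align}\label{gap}
|j\lambda+j'\bar\lambda|\ \ge\ \big||j|-|j'|\big|\,|\lambda|\ \ge\ |\lambda|.
\end{align}
Thus, if $\lambda\neq0$, $A_Y$ is invertible on every spinorial representation. Moreover, no weight is both even and odd, since the difference would be a vanishing odd weight.

Finally, suppose that $\lambda^2=-\det A$ vanishes on a real subspace of $\mathfrak{sl}(2,\mathbb C)$. By polarization, its complex span is totally isotropic for a nondegenerate form on $\mathbb C^3$, so it is at most a complex line. Therefore, a space of null rotations has real dimension at most two, and its elements annihilate a common Weyl spinor.

\section{Killing equations of supergravity}\label{sec3}
\subsection{The supergravity multiplet}
Let $\Phi=(e_m^{\ a},\psi_m^{\ \alpha},M,b_a)$ be the minimal N=1 multiplet. Its transformations include \cite{wb}
\begin{subequations}\label{susy}
\begin{align}
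\delta_\zeta e_m^{\ a}&=i(\psi_m\sigma^a\bar\zeta-\zeta\sigma^a\bar\psi_m),\\
\delta_\zeta\psi_m&=-2\mathscr D_m\zeta+\tfrac i3\,(3b_m\zeta+b_d\,\zeta\sigma^d\bar\sigma_m-M\bar\zeta\bar\sigma_m).
\end{align}
\end{subequations}
The obstructions derived below rely on three properties only, which persist when chiral matter is coupled.
\begin{enumerate}
\item[(P1)] The fermions, denoted collectively by $f$, and the parameter $\zeta$ are spinorial fields.
\item[(P2)] $\delta_\zeta\Phi$ is local, real-linear in $\zeta$, and covariant under $\Lie_X$. On a bosonic background $\delta_\zeta\psi_m=-2\hat D_m\zeta$, where $\hat D$ is a real-linear connection.
\item[(P3)] The commutator of two supersymmetries is a gauge transformation whose parameters are local and bilinear in the two spinors.
\end{enumerate}

We call $(X,\zeta)$ a Killing parameter of $\Phi$ if
\begin{align}\label{killing}
\Lie_X\Phi=\delta_\zeta\Phi .
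\end{align}
For $\zeta=0$ these are the linear equations of \cite{mr1}. Up to a field-dependent shift of the parameters, they are the component Killing supervector equations \cite{bk,bandos}. As shown in Appendix \ref{appb}, Killing parameters close under a bracket, and a finite supergravity transformation maps them to Killing parameters of the transformed configuration.

\subsection{Expansion in the Grassmann degree}
Fields and parameters take values in a Grassmann algebra with any finite number of generators. Bosons and $X$ are even, whereas $f$ and $\zeta$ are odd. We write $F^{(\ell)}$ for the part of degree $\ell$, and $F=O(\ell)$ if all parts of lower degree vanish. The part of degree zero, $F_0$, is called the body. After expansion in real monomials, $f^{(\ell)}$ and $\zeta^{(\ell)}$ are finite collections of commuting spinorial fields.

The body of (\ref{killing}) is $\Lie_{X_0}\Phi_0=0$. The bodies of the Killing parameters thus form an algebra $\g(\Phi)$ of Killing vectors of the body metric. It is unchanged by supergravity transformations, and its dimension is what we call the number of Killing vectors of $\Phi$. We say that $\Phi$ is \emph{bosonic} on an open set if finitely many gauge transformations on that set make $f=0$. It is \emph{locally bosonic} at $p$ if it is bosonic near $p$.

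Let $\Q\zeta$ denote $\delta_\zeta f$ evaluated at $\Phi_0$. By (P2), $\Q$ commutes with $\Lie_{X_0}$ for $X_0\in\g(\Phi)$, and its gravitino component is $-2\hat D$. Suppose that $f=O(\ell)$ with $\ell$ odd, and consider Killing parameters with $\zeta=O(\ell)$. The degree $\ell$ part of (\ref{killing}) is
\begin{align}\label{lead}
\Lie_{X_0}f^{(\ell)}=\Q\,\zeta^{(\ell)}.
\end{align}
By Appendix \ref{appb}, the bracket of two such parameters $(X,\zeta_X)$ and $(Y,\zeta_Y)$ is again of this kind, with leading terms
\begin{align}\label{bracket}
\big([X_0,Y_0],\ \Lie_{X_0}\zeta_Y^{(\ell)}-\Lie_{Y_0}\zeta_X^{(\ell)}\big).
\end{align}
A finite supergravity transformation with parameter $\varepsilon$ of degree $\ell$ preserves the bodies and the conditions $f,\zeta=O(\ell)$, and it gives
\begin{align}\label{shift}
f^{(\ell)}\to f^{(\ell)}+\Q\,\varepsilon, && \zeta^{(\ell)}\to\zeta^{(\ell)}+\Lie_{X_0}\varepsilon .
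\end{align}
Higher-degree terms in $\varepsilon$ would not affect (\ref{shift}). In particular, $\Phi$ can be locally bosonic only where $\psi_m^{(1)}=\hat D_m\varepsilon$ for some $\varepsilon$.

\section{Isotropy and the Rarita-Schwinger field}\label{sec4}
\subsection{A single Killing vector}\label{single}
It is familiar that a strictly invariant spinor cannot survive a rotation by $2\pi$. To handle the compensator, we remove it order by order, as in Poincar\'e's normal form for a vector field.

Let $(X,\zeta)$ be a Killing parameter such that $\Lie_{X_0}$ is invertible on spinorial fields. Assume $f,\zeta=O(\ell)$, which is true for $\ell=1$, and transform with
\begin{align}\label{eps}
\varepsilon=-\Lie_{X_0}^{-1}\zeta^{(\ell)}.
\end{align}
By (\ref{shift}) the new $\zeta^{(\ell)}$ vanishes. Then (\ref{lead}) gives $\Lie_{X_0}f^{(\ell)}=0$, so the new $f^{(\ell)}$ vanishes as well. Hence $f,\zeta=O(\ell+2)$, and after finitely many steps $f=0$.

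Now let $\xi_0$ vanish at $p$ with $\lambda\ne0$. An isometry fixing $p$ commutes with the exponential map and with parallel transport. In normal coordinates and a radially parallel frame, $\Lie_{X_0}$ is therefore a linear vector field plus the constant matrix $A_{X_0}$. There are two cases in which it can be inverted.

If $X_0$ is a rotation, scale it so that $\lambda=i/2$. On an invariant neighborhood of $p$, the flow $T_t=\exp(t\Lie_{X_0})$ satisfies $T_{2\pi}=-1$ on spinorial fields. Since $\Lie_{X_0}\int_0^{2\pi}T_t\,dt=T_{2\pi}-1$, we have
\begin{align}\label{inverse}
\Lie_{X_0}^{-1}=-\frac12\int_0^{2\pi}T_t\,dt
\end{align}
on smooth spinorial fields. If $\xi_0$ is complete, $T_{2\pi}$ covers an isometry that is the identity near $p$, and hence everywhere. By connectedness, $T_{2\pi}=-1$ and (\ref{inverse}) hold on all of $\Man$.

If instead the fields and parameters are analytic, any $\lambda\neq0$ will do. Choose complex linear coordinates and a spinor basis that diagonalize $A_{X_0}$. Each term in the Taylor series of a spinorial field is then an eigenvector of $\Lie_{X_0}$ with an odd weight. By (\ref{gap}), dividing by these weights preserves absolute convergence. So $\Lie_{X_0}$ is invertible on analytic germs at $p$, and (\ref{eps}) gives a germ with $f^{(\ell)}+\Q\varepsilon=0$.

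This germ extends when $\Man$ is simply connected. Indeed, $(\varepsilon,1)$ is parallel near $p$ for the analytic connection
\begin{align}
(\varepsilon,\rho)\mapsto\big(\hat D\varepsilon-\tfrac12\rho\,\psi^{(\ell)},\ d\rho\big).
\end{align}
The local and restricted holonomy groups of an analytic connection coincide \cite{kn}, so $(\varepsilon,1)$ extends to a parallel section on $\Man$. By analyticity $f^{(\ell)}+\Q\varepsilon=0$ everywhere, and the induction proceeds globally. We have proved the following.

\begin{result}\label{r1}
Let the body of a Killing parameter of $\Phi$ vanish at $p$, with $\lambda\ne0$.
(a) If it is a rotation, $\Phi$ is locally bosonic at $p$. If $\xi_0$ is also complete, $\Phi$ is bosonic on $\Man$.
(b) If $\Man$ is simply connected, and the fields, the couplings and the parameter are analytic, $\Phi$ is bosonic on $\Man$.
\end{result}

Part (a) answers the question of \cite{mr1}: a compensating supersymmetry does not rescue an isotropic Rarita-Schwinger field. Isotropic configurations with $\psi_m\neq0$, like that of \cite{eder}, can be produced by transforming a bosonic background with a non-invariant $\varepsilon$, and there are no others. In particular, the configurations of \cite{death,mr1,mr2} are isotropic in the sense of (\ref{killing}) only when their fermions are pure gauge. The same obstruction applies to spherical symmetry, to axial symmetry with a regular axis, and to every locally rotationally symmetric cosmology.

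Part (b) applies to the generator of a bifurcate Killing horizon, which is a boost on the bifurcation surface. It is an off-shell, all-orders counterpart of the linearized no-hair results of \cite{cordero,guven}. We impose no fall-off on $\varepsilon$, so it makes no statement about charges at infinity. Nor does it apply to degenerate horizons, where fermionic hair is known \cite{ag}.

\subsection{An algebra of Killing vectors}\label{algebra}
Part (b) is false for smooth fields, since a boost-invariant $\psi_m$ with nonzero field strength can be supported inside a Rindler wedge. Analyticity is not needed, however, if the isotropy is present throughout an open set.

Let $\g\subset\g(\Phi)$ be a subalgebra. Let $U$ be a connected open set on which its orbits have constant dimension and every $\h_q$ contains an element with $\lambda\neq0$. We drop the subscript on bodies, and show that for each odd $\ell$ there is a gauge on $U$ in which
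\begin{align}\label{hyp}
f=O(\ell),\quad\text{and every element of $\g$ is the body of a Killing parameter with } \zeta=O(\ell).
\end{align}
This is trivial for $\ell=1$. The inductive step uses an idea from Lie algebra cohomology, namely that an element acting invertibly on cochains makes the cohomology vanish \cite{hs}. We give the argument directly.

First we separate the Killing spinors. Let $\mathfrak e$ be the space of pairs $(X,\zeta^{(\ell)})$ arising from Killing parameters with body $X\in\g$ and $\zeta=O(\ell)$. It is a Lie algebra with the bracket (\ref{bracket}), and it projects onto $\g$ by (\ref{hyp}). By (\ref{lead}), the kernel of the projection consists of spinors with $\hat D\zeta^{(\ell)}=0$. These are determined by their value at one point $p\in U$, so $\mathfrak e$ has finite dimension.

Take $Y\in\h_p$ with $\lambda\ne0$, and $\tilde Y\in\mathfrak e$ above it. On the kernel $\ad\tilde Y$ acts as $\Lie_Y$, and evaluation at $p$ shows that its weights there are odd. On the quotient $\g$ its weights are even. The sum of the generalized eigenspaces of even weight therefore projects isomorphically onto $\g$. It is a real subalgebra, because the even weights are closed under addition and conjugation. Writing its elements as $(X,c(X))$, we obtain a linear map $c$ with
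\begin{align}\label{cocycle}
c([X,Z])=\Lie_Xc(Z)-\Lie_Zc(X),\qquad X,Z\in\g .
\end{align}

Next we construct $\varepsilon$. For $q\in U$ choose $Y\in\h_q$ with $\lambda\neq0$, and set
\begin{align}\label{eps2}
\varepsilon(q)=-A_Y^{-1}\,c(Y)(q).
\end{align}
For $W\in\h_q$ put $\tau(W)=c(W)(q)+A_W\varepsilon(q)$. Then $\tau(Y)=0$, and (\ref{iso}) and (\ref{cocycle}) give
\begin{align}
\tau([Y,W])=A_Y\tau(W)-A_W\tau(Y)=A_Y\tau(W).
\end{align}
Thus $\tau$ intertwines $\ad Y$ and $A_Y$. These have no eigenvalue in common, so $\tau=0$. In particular, (\ref{eps2}) does not depend on the choice of $Y$. Since $\dim\h_q$ is constant, $Y$ can be chosen locally as a smooth function of $q$, and so $\varepsilon$ is smooth on $U$.

Now let $c'(X)=c(X)+\Lie_X\varepsilon$. It satisfies (\ref{cocycle}), and $c'(W)(q)=0$ whenever $W\in\h_q$. Take any $Z\in\g$, with integral curve $q_t$ starting at $q$. Then $Y_t=\exp(-t\ad Z)Y$ belongs to $\h_{q_t}$, so $c'(Y_t)(q_t)=0$. Differentiating at $t=0$, and using $c'(Y)(q)=0$ and (\ref{cocycle}), we get
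\begin{align}
0=-c'([Z,Y])(q)+(\Lie_Zc'(Y))(q)=(\Lie_Yc'(Z))(q)=A_Y\,c'(Z)(q).
\end{align}
Hence $c'=0$.

Finally, transform with $\varepsilon$. By (\ref{shift}), every element of $\g$ is now the body of a Killing parameter with $\zeta=O(\ell+2)$. Equation (\ref{lead}) then gives $A_Yf^{(\ell)}(q)=0$ at each $q$, so $f^{(\ell)}=0$. This is (\ref{hyp}) for $\ell+2$, and the induction ends after finitely many steps.

\begin{result}\label{r2}
Let $\g\subset\g(\Phi)$ have orbits of constant dimension on a connected open set $U$, and let every $\h_q$, $q\in U$, contain an element with $\lambda\ne0$. Then $\Phi$ is bosonic on $U$.
\end{result}

\subsection{Null isotropy}
There is no further local obstruction off shell. Take a metric with an algebra $\g$ of Killing vectors whose orbits have constant dimension near $p$, and whose isotropy consists of null rotations. By Section \ref{sec2}, the Weyl spinors annihilated by $\h_q$ form a nonzero smooth bundle, which is preserved by $\g$. The isotropy acts trivially on it. The vector fields induced by $\g$ on its total space therefore span an involutive distribution whose rank is the orbit dimension. By the Frobenius theorem, a nonzero section along a transversal to the orbits extends to an invariant commuting spinor $o$ near $p$.

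With a real Grassmann generator $\vartheta$ and a real constant $\mu$, set
\begin{align}\label{null}
\psi_m=\vartheta\,\varphi_m, && \varphi_m=(o\sigma_m\bar o)\,o, && b_a=0, && M=6\mu .
\end{align}
This satisfies (\ref{killing}) with $\zeta=0$ for all of $\g$. Here $\hat D_m=\nabla_m+\mu\gamma_m$ and $\gamma^m\varphi_m=0$, with the Clifford maps $\gamma_m$ of Appendix \ref{appa}. Suppose that $\varphi_m=\hat D_m\varepsilon$ on some open set. Applying $\gamma^{mn}\hat D_m$ to $\varphi_n=\hat D_n\varepsilon$ and using (\ref{clifford}), we find
\begin{align}
\gamma^{mn}\nabla_m\varphi_n=-\big(12\mu^2+\tfrac14R\big)\,\varepsilon .
\end{align}
The left-hand side does not depend on $\mu$. For the $\varepsilon$ determined by this equation, $\hat D_m\varepsilon$ tends to zero as $\mu\to\infty$, uniformly on a compact neighborhood of $p$. But $\varphi_m$ is independent of $\mu$ and nowhere zero. Thus, for large $\mu$, (\ref{null}) is nowhere locally bosonic in that neighborhood.

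On the other hand, if $\h_p$ contains an element with $\lambda\neq0$, so do the nearby $\h_q$ by continuity, and Result \ref{r2} applies. This gives the following criterion.

\begin{result}\label{r3}
Let $\g$ be an algebra of Killing vectors of a metric, with orbits of constant dimension on an open set $U$. The following are equivalent.
(i) Near each point of $U$ there is a minimal N=1 multiplet $\Phi$ with that body metric and with $\g\subset\g(\Phi)$, which is nowhere locally bosonic.
(ii) Every $\h_q$, $q\in U$, consists of null rotations.
\end{result}

For example, the isotropy of a spacelike three-dimensional orbit lies in $\mathfrak{so}(3)$. Among the spatially homogeneous symmetries, exactly the simply transitive Bianchi algebras admit nontrivial fermions.

\subsection{The number of Killing vectors}\label{number}
Suppose that $\dim\g(\Phi)\ge7$, so that $\dim\h_p\geq3$ at every $p$. If $\dim\h_p\ge4$, then $\h_p$ meets the three-dimensional subspace $\mathfrak{su}(2)$ of the six-dimensional Lorentz algebra. It thus contains a rotation, and Result \ref{r1}(a) applies. If $\dim\h_p=3$, then $\dim\g(\Phi)=7$ and the orbit through $p$ is open. All nearby $\h_q$ are three-dimensional, so they cannot consist of null rotations, and Result \ref{r2} applies. In both cases $\Phi$ is locally bosonic at $p$.

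To see that six Killing vectors are possible, we use a plane wave of the type found by Aichelburg and Dereli \cite{ad}. Let $u=x^3+x^0$, $v=x^3-x^0$ and $w=x^1+ix^2$, so that $ds^2=du\,dv+dw\,d\bar w$. With $o^\alpha=(1,0)$ and a complex Grassmann generator $\vartheta$, take
\begin{align}\label{wave}
e^a=dx^a, && \psi=\vartheta\,o\,\bar w\,du, && M=b_a=0 .
\end{align}
The torsion $\psi\wedge\sigma^a\bar\psi$ and the source $d\psi\wedge\sigma_a\bar\psi$ of the Einstein equations both contain $du\wedge du$, so they vanish. The Rarita-Schwinger equation $d\psi\wedge\sigma_ae^a=0$ holds because $o\,\sigma_adx^a=(du,d\bar w)$. Thus (\ref{wave}) is an exact solution. It is nowhere locally bosonic, since $\hat D=d$ and $d\psi=\vartheta\,o\,d\bar w\wedge du\neq0$.

The translations $\partial_u$ and $\partial_v$ solve (\ref{killing}) with $\zeta=0$. For an even complex function $F(u)$, consider also
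\begin{align}\label{wavekill}
\xi=F'\partial_w+\bar F'\partial_{\bar w}-(\bar F''w+F''\bar w)\,\partial_v, && \zeta=-\tfrac12\vartheta\,o\,\bar F .
\end{align}
The terms with $F''$ and $\bar F''$ in the Lie derivative of the tetrad form a null rotation that annihilates $o$, and we choose $L$ to cancel them. Then $\Lie_X\psi=\vartheta\,o\,\bar F'du=\delta_\zeta\psi$. Since $(o\sigma^a\bar o)\partial_a=2\partial_v$, the only remaining components of the tetrad equation are
\begin{align}
\Lie_Xe^v=-(F'''\bar w+\bar F'''w)\,du, && \delta_\zeta e^v=-i\vartheta\bar\vartheta\,(F\bar w-\bar Fw)\,du .
\end{align}
The auxiliary fields vanish on all solutions, so $\delta_\zeta M=\delta_\zeta b_a=0$. Hence (\ref{killing}) reduces to $F'''=i\vartheta\bar\vartheta F$, which is solved by
\begin{align}
F=c_1\Big(u+i\vartheta\bar\vartheta\,\frac{u^4}{24}\Big)+c_2\Big(\frac{u^2}2+i\vartheta\bar\vartheta\,\frac{u^5}{120}\Big),\qquad c_1,c_2\in\mathbb C .
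\end{align}
The bodies of these parameters are the two transverse translations and two null rotations.

\begin{result}\label{r4}
An N=1 configuration that fails to be locally bosonic at some point has at most six Killing vectors. The exact solution (\ref{wave}) has six.
\end{result}

This example distinguishes (\ref{killing}) from both sets of equations in \cite{mr1}. In no gauge do the four translations all have $\zeta=0$, for $\psi^{(1)}$ would then be constant and $d\psi^{(1)}$ would vanish. So the linear equations miss some of its symmetries. On the other hand $\psi_m\psi_n=0$, so the quadratic equations accept all ten Poincar\'e generators, although the gauge-invariant field $d\psi^{(1)}$ singles out a null direction.

\section{Internal symmetries and extended supergravity}\label{sec5}
\subsection{Compensating internal transformations}
Consider now a supergravity with any N and any matter that satisfies (P1)--(P3). If (P3) holds only on shell, the obstructions below refer to solutions. We enlarge $X$ to $(\xi,L,r)$, where $r$ generates a compact group $K$, rigid or gauged, acting linearly on $f$ and $\zeta$.\footnote{Gauge transformations under which $f$ and $\zeta$ are neutral may also be included in (\ref{killing}). They do not enter (\ref{lead})--(\ref{shift}), and we omit them from the bodies.} The number of Killing vectors is the dimension of the space of vectors $\xi_0$.

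The body of $r$ is constant or preserves the gauge connection, so it is determined by $\xi_0$ and its covariant value at one point. The matrix $A_Y$ in (\ref{iso}) acquires the term $r(p)$, which commutes with the Lorentz part and is diagonalizable with imaginary eigenvalues. All weights, including those of $\ad Y$, are thus shifted by imaginary numbers, and their real parts remain $(j+j')\operatorname{Re}\lambda$.

For $\operatorname{Re}\lambda\ne0$, call a complex number even or odd if its real part is an even or odd multiple of $\operatorname{Re}\lambda$. The two classes are disjoint, the even one is closed under addition and conjugation, and odd numbers have modulus at least $|\operatorname{Re}\lambda|$. These are the only properties of the weights used for Results \ref{r1}(b) and \ref{r2}. Both proofs therefore carry over, the first with a radial gauge for $K$.

Suppose that there are at least eight Killing vectors. The isotropy preserves the tangent space of the orbit, and the Lorentz stabilizer of a proper nonzero subspace has dimension at most four. An orbit of dimension one, two or three would thus allow at most seven Killing vectors, and a fixed point at most six. So all orbits are open, and the Lorentz part of each $\h_q$ has dimension at least four. It meets the three-dimensional space of pure boosts, and Result \ref{r2} applies with $U=\Man$. Seven Killing vectors do occur: the rotation $w\to e^{i\alpha}w$ multiplies $\psi$ in (\ref{wave}) by a phase, which the chiral $U(1)$ of pure N=1 supergravity undoes.

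Result \ref{r1}(a) remains valid for a rotation with $r(p)=0$. In that case $T_{2\pi}$ equals $-1$ at $p$ and commutes with parallel transport, so it is $-1$ everywhere. The FRW algebra contains such a rotation in two situations. If $K$ is abelian, the bracket of two rotations about $p$ has $r(p)=[r_1(p),r_2(p)]=0$. If $K$ is rigid and $k=-1$, Levi's theorem lifts the simple algebra $\mathfrak{so}(1,3)$ to a subalgebra of bodies. On it $r$ is a homomorphism into a compact algebra, and so vanishes.

\begin{result}\label{r5}
With compact internal compensators and any N, Results \ref{r1}(b) and \ref{r2} hold with $\lambda\neq0$ replaced by $\operatorname{Re}\lambda\ne0$. A configuration that is not bosonic has at most seven Killing vectors, and this number is attained. A configuration with the FRW symmetries is bosonic if $K$ is abelian, or if $K$ is rigid and $k=-1$.
\end{result}

\subsection{An isotropic N=2 multiplet}
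The simplest case left open by Result \ref{r5} is pure N=2 supergravity \cite{fvn}, with its rigid $SU(2)$ R-symmetry and $k=0$ or $1$. We lock the rotations to this $SU(2)$, as is done for symmetric gauge fields \cite{forgacs}.

Let $E^i$ be invariant one-forms on $\mathbb R^3$, or left-invariant ones on $S^3$, with $dE^i=-\kappa\,\epsilon_{ijk}E^j\wedge E^k$ and $k=\kappa^2$. Let $\bm E=\tau_iE^i$, where $\tau_i$ are the Pauli matrices. Regard the doublets $\psi^{I\alpha}$ and $\zeta^{I\alpha}$ as $2\times2$ matrices. An FRW isometry conjugates $\bm E$ by a constant element of $SU(2)$. This is undone by a Lorentz rotation acting on $\psi$ from the right, together with the corresponding R-symmetry acting from the left. By Schur's lemma, the most general invariant fields and parameter are
\begin{align}\label{frw}
e^0=N(t)\,dt, && e^i=a(t)E^i, && \psi=\eta(t)\,\bm 1\,dt+\chi(t)\,\bm E, && \zeta=\varepsilon(t)\,\bm 1,
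\end{align}
where $\eta$, $\chi$ and $\varepsilon$ are complex and odd. The invariant spin connection is $\omega=\frac12C(t)\bm E$, with complex $C$.

The graviphoton field strength and $\epsilon_{IJ}\psi^I\wedge\psi^J$ are isotropic two-forms, so they vanish. Apart from terms containing them, the N=2 action and transformations are those of N=1 with $M=b_a=0$, summed over $I$. Substituting (\ref{frw}) into (\ref{susy}), we obtain the closed multiplet
\begin{align}\label{frwsusy}
\delta N=-2i(\eta\bar\varepsilon-\varepsilon\bar\eta), && \delta\eta=-2\dot\varepsilon, && \delta a=2i(\chi\bar\varepsilon-\varepsilon\bar\chi), && \delta\chi=-C\varepsilon ,
\end{align}
with $\varepsilon(t)$ arbitrary. The connection and the Lagrangian are computed in Appendix \ref{appc}. Up to normalization and a total derivative,
\begin{subequations}\label{frwaction}
\begin{align}
C&=-\frac1N\big[\dot a-i(\eta\bar\chi-\chi\bar\eta)\big]+i\kappa+\frac{i}{a}\chi\bar\chi,\\
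L_{\rm FRW}&=-\frac a{2N}\big[\dot a-i(\eta\bar\chi-\chi\bar\eta)\big]^2+\frac{\kappa^2}2aN+ia(\dot\chi\bar\chi-\chi\dot{\bar\chi})-\kappa N\chi\bar\chi+\kappa a(\eta\bar\chi+\chi\bar\eta).
\end{align}
\end{subequations}

The truncation is consistent by symmetric criticality \cite{palais}. Indeed, the four-dimensional Euler-Lagrange expressions of an invariant configuration are invariant. Since the isotropy group is compact, they vanish as soon as they vanish against invariant variations. The boundary current of such a variation is isotropic, so it has no spatial part. Hence every solution of (\ref{frwaction}) solves the four-dimensional equations.

Thus, (\ref{frw}) satisfies the linear Killing equations, with no constraint on the fermions and no fixing of the lapse. It is nontrivial off shell: for $\kappa=0$, $N=a=1$, $\eta=0$ and $\chi=\vartheta t$, we have $\hat D=d$ and $d\psi=\vartheta\,dt\wedge\bm E\ne0$. The model has the local N=2 worldline supersymmetry postulated in \cite{obregon}, here derived from four dimensions. As in pure gravity, matter is needed for the body of a classical solution to be curved.

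\section{Conclusions}\label{sec6}
We have studied isometries of supergravity defined up to Lorentz transformations and local supersymmetry. For N=1, on a region where the orbits have constant dimension, nontrivial fermions are locally possible exactly when the isotropy consists of null rotations. They never allow more than six Killing vectors. The compensating supersymmetry is needed to see all the symmetries of the plane wave, but it cannot make a nontrivial Rarita-Schwinger field isotropic. Compact internal compensators raise the bound to seven. With the $SU(2)$ of N=2 supergravity they also yield a consistent FRW multiplet for $k=0$ and $k=1$, the only curvatures allowed by a rigid group.

Some questions remain open. The existence half of Result \ref{r3} is an off-shell statement, and we have not classified the solutions that attain the bounds. Noncompact duality groups are not covered by Result \ref{r5}, and a gauged $SU(2)$ is not excluded for $k=-1$. It would also be useful to add vector multiplets to (\ref{frwaction}) and to quantize the resulting models.

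\appendix
\section{Further details}\label{app}
\subsection{Notation and useful results}\label{appa}
We follow \cite{wb}, with $\eta_{ab}=\text{diag}(-1,1,1,1)$, $\sigma^0=\bar\sigma^0=-\bm1$ and $\sigma^i=-\bar\sigma^i=\tau_i$. Differentials commute with Grassmann coefficients. Complex conjugation reverses the order of the coefficients only.

On Weyl spinors define the real-linear maps $(\gamma_m\zeta)^\alpha=i(\bar\zeta\bar\sigma_m)^\alpha$. Then $\gamma_m\gamma_n\zeta=-\zeta\sigma_n\bar\sigma_m$, so that $\{\gamma_m,\gamma_n\}=2g_{mn}$. With $\gamma_{mn}=\frac12[\gamma_m,\gamma_n]$, we have the standard identities
\begin{align}\label{clifford}
\gamma^{mn}\gamma_m=-3\gamma^n, && \gamma^{mn}\gamma_m\gamma_n=-12, && \gamma^{mn}\nabla_m\nabla_n\varepsilon=-\tfrac14R\,\varepsilon,
\end{align}
where $R$ is the scalar curvature, taken positive on spheres. For a commuting spinor $o$, the matrix $(o\sigma_m\bar o)\bar\sigma^{m\dot\alpha\alpha}$ is proportional to $\bar o^{\dot\alpha}o^\alpha$. Since $\bar o_{\dot\alpha}\bar o^{\dot\alpha}=0$, this gives $\gamma^m\varphi_m=0$ in (\ref{null}).

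\subsection{Killing parameters under supergravity transformations}\label{appb}
For $P=(X,\zeta)$ let $\Delta_P(\Phi)=\Lie_X\Phi-\delta_\zeta\Phi$, and let $\Delta_P'$ be its linearization in $\Phi$. Properties (P2) and (P3) state that
\begin{align}\label{closure}
\Delta_{P_1}'\Delta_{P_2}-\Delta_{P_2}'\Delta_{P_1}=\Delta_{[P_1,P_2]}, && [P_1,P_2]=\big([X_1,X_2],\ \Lie_{X_1}\zeta_2-\Lie_{X_2}\zeta_1\big)+B_\Phi(\zeta_1,\zeta_2),
\end{align}
with $B_\Phi$ bilinear. If $\Delta_{P_1}$ and $\Delta_{P_2}$ vanish at $\Phi$, so does $\Delta_{[P_1,P_2]}$. If $\zeta_1,\zeta_2=O(\ell)$, then $B_\Phi=O(2\ell)$ has no body. Its spinor component is odd, so it has degree at least $2\ell+1\geq\ell+2$. This proves (\ref{bracket}).

Let $\mathcal E=(0,-\varepsilon)$. The finite supergravity transformation with parameter $\varepsilon$ is the solution at $s=1$ of
\begin{align}\label{flow}
\frac{d\Phi}{ds}=\Delta_{\mathcal E}(\Phi)=\delta_\varepsilon\Phi, && \frac{dP}{ds}=-[P,\mathcal E]=(0,\Lie_X\varepsilon)+B_\Phi(\zeta,\varepsilon).
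\end{align}
Both right-hand sides contain $\varepsilon$, so their parts of a given degree involve only parts of $\Phi$ and $P$ of lower degree. The equations are thus solved recursively by polynomials in $s$, with coefficients as smooth or analytic as the data. By (\ref{closure}),
\begin{align}
\frac d{ds}\Delta_P(\Phi)=-\Delta_{[P,\mathcal E]}+\Delta_P'\Delta_{\mathcal E}=\Delta_{\mathcal E}'\,\Delta_P(\Phi).
\end{align}
The operator $\Delta_{\mathcal E}'$ raises the degree. Therefore, if $\Delta_P(\Phi)$ vanishes at $s=0$, it vanishes for all $s$, by induction on the degree. The degree $\ell$ part of (\ref{flow}) gives (\ref{shift}). If (\ref{closure}) holds only on shell, the same argument applies to solutions, which the flow maps to solutions.

\subsection{The reduced action}\label{appc}
Let $\bm e=e^0\bm1+e^i\tau_i$ and $\tilde{\bm e}=e^0\bm 1-e^i\tau_i$. With $\mathscr D\zeta=d\zeta+\zeta\omega$, we have $\mathscr D\psi=d\psi-\psi\wedge\omega$ and curvature $\bm R=d\omega-\omega\wedge\omega$. The Einstein and Rarita-Schwinger terms of the first-order action are proportional to
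\begin{align}\label{fourform}
\tr\big(-\tfrac i2\bm R\wedge\bm e\wedge\tilde{\bm e}+\mathscr D\psi\wedge\bm e\wedge\psi^\dagger\big)+c.c.
\end{align}
Put $\bm\Sigma=\epsilon_{ijk}\tau_kE^i\wedge E^j$. Then $\bm E\wedge\bm E=i\bm\Sigma$, $d\bm E=-\kappa\bm\Sigma$ and $\tr(\bm\Sigma\wedge\bm E)=12E^1\wedge E^2\wedge E^3$. For the fields (\ref{frw}),
\begin{subequations}
\begin{align}
\bm e\wedge\tilde{\bm e}&=-2aN\,dt\wedge\bm E-ia^2\bm\Sigma,\\
\bm R&=\tfrac12\dot C\,dt\wedge\bm E-\tfrac i4C(C-2i\kappa)\bm\Sigma,\\
\mathscr D\psi&=(\dot\chi-\tfrac12C\eta)\,dt\wedge\bm E-(\kappa+\tfrac i2C)\chi\,\bm\Sigma .
\end{align}
\end{subequations}
Write $C=C_1+i(\kappa+C_2)$ with real $C_1,C_2$. Dividing (\ref{fourform}) by $12\,dt\wedge E^1\wedge E^2\wedge E^3$ and dropping a total derivative, we get
\begin{align}
L_{\rm FRW}={}&a\dot aC_1+\tfrac12aN(C_1^2+\kappa^2-C_2^2)+ia(\dot\chi\bar\chi-\chi\dot{\bar\chi})\nonumber\\
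&+N(C_2-\kappa)\chi\bar\chi+a(\kappa-iC_1)\eta\bar\chi+a(\kappa+iC_1)\chi\bar\eta .
\end{align}
The equations for the connection are $NC_1=-\dot a+i(\eta\bar\chi-\chi\bar\eta)$ and $aC_2=\chi\bar\chi$. They agree with the torsion constraint $\mathscr De^a=\frac i2\tr(\psi\wedge\sigma^a\psi^\dagger)$. Substituting them, and using $(\chi\bar\chi)^2=0$, gives (\ref{frwaction}).

\begin{thebibliography}{99}
\bibitem{wb} J. Wess and J. Bagger, \emph{Supersymmetry and Supergravity}, 2nd ed. (Princeton University Press, 1992).
\bibitem{fvp} D. Z. Freedman and A. Van Proeyen, \emph{Supergravity} (Cambridge University Press, 2012).
\bibitem{death} P. D. D'Eath and D. I. Hughes, Phys. Lett. B \textbf{214}, 498 (1988); Nucl. Phys. B \textbf{378}, 381 (1992).
\bibitem{obregon} O. Obreg\'on, J. J. Rosales and V. I. Tkach, Superfield description of the FRW universe, Phys. Rev. D \textbf{53}, R1750 (1996).
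\bibitem{mr1} N. E. Mart\'inez P\'erez and C. Ram\'irez Romero, Isometries of N=1 4D supergravity, arXiv:2411.00220.
\bibitem{mr2} N. E. Mart\'inez P\'erez and C. Ram\'irez Romero, On FLRW reductions of N=1 supergravity, arXiv:2510.20072.
\bibitem{bk} I. L. Buchbinder and S. M. Kuzenko, \emph{Ideas and Methods of Supersymmetry and Supergravity} (IOP, 1998).
\bibitem{kuzenko} S. M. Kuzenko, Supersymmetric spacetimes from curved superspace, arXiv:1504.08114; S. M. Kuzenko and E. S. N. Raptakis, Symmetries of supergravity backgrounds and supersymmetric field theory, arXiv:1912.08552.
\bibitem{bandos} I. Bandos and T. Ort\'in, Noether-Wald charge in supergravity: the fermionic contribution, arXiv:2305.10617; I. Bandos, P. Meessen and T. Ort\'in, Noether-Wald and Komar charges in supergravity, fermions, and Killing supervectors in superspace, arXiv:2411.01020.
\bibitem{eder} K. Eder and H. Sahlmann, Supersymmetric minisuperspace models in self-dual loop quantum cosmology, arXiv:2010.15629, Remark 3.1.
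\bibitem{beckers} J. Beckers, J. Harnad and P. Jasselette, Spinor fields invariant under space-time transformations, J. Math. Phys. \textbf{21}, 2491 (1980).
\bibitem{kn} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. I (Interscience, 1963), Chapter II, Section 10.
\bibitem{cordero} P. Cordero and C. Teitelboim, Remarks on supersymmetric black holes, Phys. Lett. B \textbf{78}, 80 (1978).
\bibitem{guven} R. G\"uven, Black holes have no superhair, Phys. Rev. D \textbf{22}, 2327 (1980).
\bibitem{ag} P. C. Aichelburg and R. G\"uven, Supersymmetric black holes in N=2 supergravity theory, Phys. Rev. Lett. \textbf{51}, 1613 (1983).
\bibitem{hs} G. Hochschild and J.-P. Serre, Cohomology of Lie algebras, Ann. Math. \textbf{57}, 591 (1953).
\bibitem{ad} P. C. Aichelburg and T. Dereli, Exact plane-wave solutions of supergravity field equations, Phys. Rev. D \textbf{18}, 1754 (1978).
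\bibitem{fvn} S. Ferrara and P. van Nieuwenhuizen, Consistent supergravity with complex spin-3/2 gauge fields, Phys. Rev. Lett. \textbf{37}, 1669 (1976).
\bibitem{forgacs} P. Forg\'acs and N. S. Manton, Space-time symmetries in gauge theories, Commun. Math. Phys. \textbf{72}, 15 (1980).
\bibitem{palais} R. S. Palais, Commun. Math. Phys. \textbf{69}, 19 (1979); M. E. Fels and C. G. Torre, Class. Quantum Grav. \textbf{19}, 641 (2002).
\end{thebibliography}

\end{document}
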